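\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\bar q}
\newcommand{\err}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The entrance law of the reflected excursions at large times]{The entrance law of the reflected excursions of a general L\'evy process at large times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the entrance law of the reflected excursions, and of the semigroup killed outside a half-line, for every real L\'evy process which is not monotone, lattice or compound Poisson. No symmetry, moment or regular variation condition is assumed. When the transition density $p_t$ is bounded, the entrance law density is equivalent to $p_t(0)/t$ times a tilted renewal function. The killed transition density then factorizes into such a function and the entrance law, uniformly up to distances of order $t$. We deduce ratio limit theorems for first passage times and for the supremum, the convergence of the process conditioned to stay positive up to time $t$, and a necessary and sufficient condition for the existence of the Yaglom limit.
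\end{abstract}

\maketitle

\section{Introduction}

The entrance law $q_t^*$ of the excursions of a L\'evy process above its infimum is the common ingredient of most finite time questions of fluctuation theory. The law of the supremum, the laws of the first passage times and the semigroup $q_t^*(x,dy)$ of the process killed outside the positive half-line can all be written in terms of this law and its dual, see \cite{C13}. It is rarely explicit, and one would like at least to know how it behaves for large $t$. Chaumont and Ma{\l}ecki \cite{CM19} expanded its density in generalized eigenfunctions for certain stable processes and subordinate Brownian motions. For the latter they deduced its asymptotics under a regular variation condition. Related expansions are given in \cite{KMR}, \cite{KK} and \cite{Kw}.

The other known results also proceed class by class. In the domain of attraction of a stable law, local estimates are due to Vatutin and Wachtel \cite{VW} and Doney \cite{D12} for random walks, and to Doney and Rivero \cite{DR} for L\'evy processes. See \cite{CWX} for further recent local estimates of entrance laws. The density of the supremum was treated in \cite{CM16} under Spitzer's condition. When the process drifts to $-\infty$, survival probabilities, conditioned processes and Yaglom limits were obtained under Cram\'er type conditions or regularity assumptions on the tails in \cite{I}, \cite{BD94}, \cite{BD96}, \cite{H}, \cite{KP} and \cite{DS}. Two results for random walks need no such regularity. Bertoin and Doney \cite{BD94} conditioned an arbitrary oscillating walk to stay nonnegative, and Kesten \cite[Theorem 7]{K} found the limiting ratio of local first passage probabilities for recurrent walks on the integers. Doney \cite{D98} extended the latter to walks with negative drift and locally subexponential steps. Alili and Doney \cite{AD01} described the space-time Martin boundary of the killed walk under exponential moments.

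In this article we show that one answer holds for all these classes and for the processes outside them. Let $\ph(\theta)=\log\ex e^{\theta X_1}$, which may be infinite for every $\theta\neq0$. Let $\theta(v)$ maximize $\theta v-\ph(\theta)$, and put $\theta_0=\theta(0)$. If $X$ is not monotone and has a bounded density $p_t$ for some $t$, then, as $t\to\infty$,
\begin{equation}\label{eq:intro}
 q_t^*(y)\sim h_{\theta_0}(y)\,\frac{p_t(0)}{t},\qquad
 q_t^*(x,y)\sim h^*_{\theta(y/t)}(x)\,q_t^*(y).
\end{equation}
Here $h_\theta$ and $h_\theta^*$ are exponentially tilted renewal functions of the ladder height processes, and $\theta_0=0$ for every oscillating process. The first relation is uniform for bounded $y$. The second is uniform for bounded $x$ and $y\le vt$, for any speed $v$ such that $\pr(X_1>v)>0$. This is Theorem~\ref{thm:density}.

Our main results, Theorems~\ref{thm:main} and~\ref{thm:local}, are the versions of \eqref{eq:intro} for measures, and they require no density. They give tail and local ratio limit theorems for first passage times, whatever the long time behavior of $X$. They also show that the Yaglom limit exists if and only if $\ex e^{\theta X_1}<1$ for some $\theta>0$, and they remove Spitzer's condition from the result of \cite{CM16} on the supremum. We do not treat the time derivatives considered in \cite{CM19}, nor starting points which grow with $t$ as in \cite{D12} and \cite{DR}.

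Like \cite{VW} and \cite{DR}, we start from the identity of Alili and Doney \cite{AD99} and Alili and Chaumont \cite{AC}. In those two papers the remainder terms are controlled by regular variation. We use instead two inequalities which need no regularity. The first, in Theorem~\ref{thm:formula}, says that the identity is carried by the terms in which the free process runs for a time of order $t$. The second, Lemma~\ref{lem:bridge}, is an anti-concentration bound for bridges. Together they transfer the ratio limit theorem of Chung and Erd\H os \cite{CE} and Stone \cite{St} from the line to the half-line.

\section{Preliminaries}

Let $(X,\pr)$ be a real L\'evy process with characteristic exponent $\Psi$ and L\'evy measure $\Pi$, and let $\pr_x$ be its law when started from $x$. Throughout the paper we assume:
\begin{itemize}
\item[(H)] neither $X$ nor $-X$ is a subordinator, $X$ is not a compound Poisson process, and the law of $X_1$ is not carried by an arithmetic progression.
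\end{itemize}
This holds whenever $0$ is regular for both half-lines. Compound Poisson processes with a non-zero drift are allowed, provided that they are non-lattice and not monotone.

We need two consequences of (H). By \cite[Proposition I.15]{B},
\begin{equation}\label{eq:diffuse}
 \int_0^\infty\pr(X_t=z)\,dt=0,\qquad z\in\R .
\end{equation}
Moreover, for every non-empty open interval $J$,
\begin{equation}\label{eq:support}
 \pr(X_t\in J)>0\quad\text{for all large } t.
\end{equation}
Indeed, if $X$ has unbounded variation then $X_t$ has full support \cite[Theorem 24.10]{Sa}. Otherwise the support contains $\mu t+\Sigma$, where $\mu$ is the drift and $\Sigma$ is the additive semigroup generated by the support of $\Pi$. If there are jumps of both signs, $\Sigma$ is dense. If all jumps are positive, $\Sigma$ is asymptotically dense at $+\infty$ and $\mu<0$; see \cite[Section V.4a]{F}. The case of negative jumps is symmetric. Being lower semicontinuous in $t$, the probability in \eqref{eq:support} is bounded away from zero on compact sets of large times.

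We follow the notation of \cite{CM16}. Let $\overline X$ and $\underline X$ be the past supremum and infimum. The local times at $0$ of $\overline X-X$ and $X-\underline X$ are normalized by $\ex\int_0^\infty e^{-t}dL_t=\ex\int_0^\infty e^{-t}dL^*_t=1$, and $n$, $n^*$ are the corresponding excursion measures. With $\zeta$ the lifetime and $\tau=\inf\{t>0:X_t<0\}$, put
\begin{gather*}
 q_t(dy)=n(X_t\in dy,\,t<\zeta),\qquad q_t^*(dy)=n^*(X_t\in dy,\,t<\zeta),\\
 q_t^*(x,dy)=\pr_x(X_t\in dy,\,t<\tau),\qquad x>0 .
\end{gather*}
The measure $n^*$ is Markovian with semigroup $q_t^*(x,dy)$. By \cite[Lemma 1]{C13}, the potential measures of the ascending and descending bivariate ladder processes are
\begin{equation}\label{eq:U}
 U(dr,db)=q_r^*(db)\,dr+\mathtt d^*\delta_{(0,0)},\qquad
 U^*(ds,da)=q_s(da)\,ds+\mathtt d\,\delta_{(0,0)}.
\end{equation}
Here $\mathtt d,\mathtt d^*\geq0$ are the drifts of the ladder times, and $\mathtt d^*>0$ if and only if $0$ is not regular for $(0,\infty)$. The renewal functions $h(y)=U([0,\infty)\times[0,y])$ and $h^*(x)=U^*([0,\infty)\times[0,x])$ are finite and positive on $(0,\infty)$. Subadditivity gives
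\begin{equation}\label{eq:mass}
 (U+U^*)([0,t]\times[0,\infty))\le Ct,\qquad t\ge1 .
\end{equation}

Fristedt's formula reads
\begin{equation}\label{eq:fristedt}
 \int e^{-zr-\xi b}\,U(dr,db)=\exp\left(\int_0^\infty\ex\big[e^{-zt-\xi X_t}-e^{-t};\,X_t>0\big]\frac{dt}t\right),\qquad z>0,\ \xi\geq0 .
\end{equation}
Its derivative in $z$ is the Laplace transform of the identity of \cite{AC}: for Borel $G\ge0$,
\begin{equation}\label{eq:AC}
 \int r\,G(r,b)\,U(dr,db)=\int U(dr,db)\int_0^\infty\ex\big[G(r+\ell,b+X_\ell);\,X_\ell>0\big]\,d\ell .
\end{equation}
The same holds for $U^*$ and $-X$. The Wiener--Hopf factorization (see \cite[Chapter VI]{B} or \cite{C13}) gives, for $x>0$,
\begin{equation}\label{eq:WH}
 \int_0^\infty dt\int G(t,y)\,q_t^*(x,dy)=\iint_{a\le x}G(s+r,x-a+b)\,U^*(ds,da)\,U(dr,db).
\end{equation}

The function $\ph(\theta)=\log\ex e^{\theta X_1}\in(-\infty,\infty]$ is lower semicontinuous. It is strictly convex and continuous on the interval where it is finite, and this interval may reduce to $\{0\}$. If $v\ge0$ and $\pr(X_1>v)>0$, then $\theta v-\ph(\theta)\to-\infty$ as $|\theta|\to\infty$, so this function has a unique maximizer $\theta(v)$. The map $v\mapsto\theta(v)$ is non-decreasing, and it is continuous by uniqueness. We write
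\[
 \theta_0=\theta(0),\qquad\gamma=-\ph(\theta_0)\ge0,\qquad\theta_+=\max(\theta_0,0),\qquad\theta_-=\min(\theta_0,0).
\]
The process drifts to $-\infty$ if $\theta_0>0$, and to $+\infty$ if $\theta_0<0$.

When $\ph(\theta)<\infty$, the Esscher transform $\pr^\theta$ has density $e^{\theta X_t-t\ph(\theta)}$ on $\mathcal F_t$, and it satisfies (H). By \eqref{eq:fristedt}, its ladder potential measures are constant multiples of $e^{\theta b-r\ph(\theta)}U(dr,db)$ and $e^{-\theta a-s\ph(\theta)}U^*(ds,da)$. By \eqref{eq:WH} the two constants have product one. They cancel in all the statements below, so we take them equal to one. The tilted renewal functions
\[
 h_\theta(y)=\int_{b\le y}e^{-\theta(y-b)-r\ph(\theta)}U(dr,db),\qquad
 h^*_\theta(x)=\int_{a\le x}e^{\theta(x-a)-s\ph(\theta)}U^*(ds,da)
\]
are thus $e^{-\theta y}$ and $e^{\theta x}$ times the renewal functions of $\pr^\theta$. By \cite[Lemma 1]{CD}, unless $X$ drifts to $-\infty$ under $\pr^\theta$, the second one is a generalized eigenfunction:
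\begin{equation}\label{eq:eigen}
 \int h^*_\theta(y)\,q_t^*(x,dy)=e^{t\ph(\theta)}h^*_\theta(x).
\end{equation}

To treat the entrance law and the semigroup together, we set
\[
 \bq_t(0,dy)=q_t^*(dy),\qquad \bq_t(x,dy)=\frac{q_t^*(x,dy)}{h^*(x)},\quad x>0 .
\]
The corresponding measures for $\pr^\theta$ are
\begin{equation}\label{eq:tilt}
 \bq^{\,\theta}_t(0,dy)=e^{\theta y-t\ph(\theta)}q_t^*(dy),\qquad
 \bq^{\,\theta}_t(x,dy)=e^{\theta y-t\ph(\theta)}\frac{q_t^*(x,dy)}{h_\theta^*(x)} .
\end{equation}

\section{Non-lattice L\'evy processes}

Only (H) is assumed in this section. Put
\[
 k_t(c,A)=\pr_c\big(X_t\in A\cap(0,\infty)\big),\qquad m(t)=\pr(|X_t|\le1/2).
\]
For $x>0$, let $\Lambda_x(ds,dc)$ be the image of $\ind_{\{a\le x\}}U^*(ds,da)/h^*(x)$ under $c=x-a$. Let $\Lambda_0=\delta_{(0,0)}$. Each $\Lambda_x$ is a probability measure on $[0,\infty)\times[0,x]$.

We begin with a representation at fixed time. For $x=0$ the formula is that of \cite{AC}. The point of the theorem is its second assertion, whose constant depends neither on the process nor on $x$, $t$ and $A$.

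\begin{theorem}\label{thm:formula}
For every $x\ge0$, $t>0$ and Borel set $A$,
\begin{equation}\label{eq:formula}
 t\,\bq_t(x,A)=\iint_{s+r<t}k_{t-s-r}(c,A-b)\,\Lambda_x(ds,dc)\,U(dr,db).
\end{equation}
For $0<\eta\le1/2$, the part of this integral over $\{s+r<(1-\eta)t\}$ is at least $(1-\frac32\eta)\,t\,\bq_t(x,A)$.
\end{theorem}

\begin{proof}
Let $M=\Lambda_x\otimes U$. We apply \eqref{eq:AC} to the factor $r$ and its dual version to the factor $s$. For Borel $G\ge0$ this gives
\begin{multline}\label{eq:biased}
 \int(s+r)\,G(s+r,c,b)\,dM=\int dM\int_0^\infty\ex\Big[G(s+r+\ell,c,b+X_\ell)\ind_{\{X_\ell>0\}}\\
 +G(s+r+\ell,c+X_\ell,b)\ind_{\{-c\le X_\ell<0\}}\Big]d\ell .
\end{multline}
When $x=0$ we have $s=c=0$ and the second term vanishes.

Take $G(t,c,b)=G_0(t,c+b)$. By \eqref{eq:WH}, or by \eqref{eq:U} if $x=0$, the left-hand side is $\int t\,dt\int G_0(t,y)\,\bq_t(x,dy)$. By \eqref{eq:diffuse}, the sum of the two indicators can be replaced by $\ind_{\{c+X_\ell>0\}}$. This proves \eqref{eq:formula} for almost every $t$.

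It extends to all $t>0$ because both sides, tested against a bounded continuous $f$, are right-continuous in $t$. This is clear for the left-hand side. On the right-hand side $M$ does not charge $\{s+r=t\}$. It is therefore enough that $\ell\mapsto\ex[f(b+c+X_\ell);\,c+X_\ell>0]$ be right-continuous at $t-s-r$ for $M$-almost every point. If $\mathtt d^*>0$, this function is right-continuous everywhere, since $0$ is not regular for $(0,\infty)$. If $\mathtt d^*=0$, the marginal of $U$ in $r$ is absolutely continuous, and we use \eqref{eq:diffuse}.

Now take $G(u,c,b)=u^{-1}\ind_{[(1-\eta)t,t)}(u)\,k_{t-u}(c,A-b)$. The left-hand side of \eqref{eq:biased} becomes the part of \eqref{eq:formula} over $\{s+r\ge(1-\eta)t\}$. On the right-hand side put $u=s+r+\ell$, and let $Z$, $Z'$ be independent copies of $X_{u-s-r}$, $X_{t-u}$. For $(1-\eta)t\le u<t$, the expectation is $u^{-1}$ times the sum of the probabilities of the events
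\begin{gather*}
 \{Z>0,\ c+Z'>0,\ b+c+Z+Z'\in A\},\\
 \{-c\le Z<0,\ c+Z+Z'>0,\ b+c+Z+Z'\in A\}.
\end{gather*}
They are disjoint, and both are contained in $\{c+Z+Z'>0,\ b+c+Z+Z'\in A\}$. This last event has probability $k_{t-s-r}(c,A-b)$, which does not depend on $u$. So the part in question is at most $t\,\bq_t(x,A)\int_{(1-\eta)t}^tdu/u\le\frac32\eta\,t\,\bq_t(x,A)$.
\end{proof}

\begin{remark}
In the language of \cite{PU}, the variable $t-s-r$ is the length of a face of the convex minorant, picked with a bias proportional to its length. The proof merges two faces and uses that this preserves positivity.
\end{remark}

We shall use the following conventions. The symbol $\err(t)$ stands for a non-negative quantity bounded by $Ce^{-\delta t}$. The constants $C,\delta>0$ may depend on the process and on fixed parameters such as $R$ and $\eps$, but never on sets, times or starting points. We write $A^\eps$ for the open $\eps$-neighborhood of $A$, and $f^\eps(y)=\sup_{|z|<\eps}f(y+z)$. Since $\{f^\eps>u\}=\{f>u\}^\eps$, the inequalities stated below for $A$ and $A^\eps$ extend by integration to $f$ and $f^\eps$, for bounded Borel $f\ge0$. We call $X$ \emph{non-singular} if the law of $X_t$ has a non-zero absolutely continuous part for some $t$.

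The next three lemmas concern the free process. The first is a form of the ratio limit theorem of \cite{CE} and \cite{St}. We prove it by the classical exchangeability argument, because we need it uniformly over all Borel sets.

\begin{lemma}\label{lem:stone}
Let $R,\eps>0$. For $t,t'>0$ with $|t-t'|\le R$, for $c,c'\in[-R,R]$ and for Borel sets $A$,
\begin{align*}
 \pr_c(X_t\in A)&\le(1+\eps)\,\pr_{c'}(X_{t'}\in A^\eps)+\err(t),\\
 k_t(c,A)&\le(1+\eps)\,k_{t'}(c',A^\eps)+\err(t).
\end{align*}
If $X$ is non-singular, $A^\eps$ can be replaced by $A$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:support} to finitely many intervals of length $\eps/3$. We obtain $w_0>0$ and $D\geq1$ with the following property. For $w\in[w_0,w_0+R]$ and $|c|\le R$, there is a probability $\nu_{w,c}$ on $(0,\eps)$ with a density $g\le D$ with respect to the law of $c+X_w$. If $X$ is non-singular, we can take all the $\nu_{w,c}$ equal to the uniform law. Indeed, the convolution square of a bounded integrable function is continuous, so at some time the law of $X$ dominates a multiple of Lebesgue measure on an interval. It remains to convolve and to use \eqref{eq:support}.

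We may assume that $t$ is large. Let $\xi_1,\dots,\xi_N$, with $N=\lfloor t/w\rfloor$, be the increments of $X$ over consecutive intervals of length $w$, and let $\bar g=N^{-1}\sum_ig(c+\xi_i)$. By exchangeability,
\[
 \pr_{\nu_{w,c}}(X_{t-w}\in A)=\ex[g(c+\xi_1);\,c+X_t\in A]=\ex[\bar g;\,c+X_t\in A].
\]
For fixed $\eps'>0$, Hoeffding's inequality gives $\pr(|\bar g-1|>\eps')\le\err(t)$. Choose $w,w'\in[w_0,w_0+R]$ with $t-w=t'-w'$. Then
\begin{align*}
 (1-\eps')\pr_c(X_t\in A)-\err(t)&\le\pr_{\nu_{w,c}}(X_{t-w}\in A)\le\pr_{\nu_{w',c'}}(X_{t'-w'}\in A^\eps)\\
 &\le(1+\eps')\pr_{c'}(X_{t'}\in A^\eps)+\err(t).
\end{align*}
No neighborhood is needed when $\nu_{w,c}=\nu_{w',c'}$. This proves the first inequality, and in the non-singular case also the second. In general we apply the first inequality to $A_+=A\cap(0,\infty)$, with $\eps/2$ and $c'-\eps/2$ in place of $\eps$ and $c'$. We then note that $A_+^{\eps/2}+\eps/2\subset A^\eps\cap(0,\infty)$.
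\end{proof}

\begin{lemma}\label{lem:bridge}
For $0<s<t$ and Borel sets $A$,
\[
 \pr(|X_s|\le1/2,\ X_t\in A)\le\frac{C}{\sqrt{s\wedge(t-s)}}\,\pr(X_t\in A)+\err(t).
\]
In particular, $m(s)\le Cs^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $j=\lfloor s\wedge(t-s)\rfloor\ge1$. Consider the increments of $X$ over the intervals $[s+i,s+i+1]\subset[0,t]$, with $i$ an integer. Form $J\ge\max(j,(t-3)/2)$ disjoint pairs of them, so that each of the first $j$ pairs has one interval on each side of $s$. Call a pair good if its two increments differ by more than $1$. This has probability $p>0$, because a non-degenerate infinitely divisible law has unbounded support. Let $N$ and $N'$ be the numbers of good pairs among the first $j$ pairs and among all pairs.

We have $\pr(N'<pJ/2)\le\err(t)$. Permuting the pairs changes neither $X_t$ nor $N'$. So, given $(X_t,N')$, the variable $N$ is hypergeometric with mean $jN'/J$ and variance at most $j$. By Chebyshev's inequality,
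\[
 \pr(N'\ge pJ/2,\ N<pj/4,\ X_t\in A)\le\frac{16}{p^2j}\,\pr(X_t\in A).
\]
Next condition on everything except the order of the two increments within each good pair among the first $j$. This determines $X_t$ and $N$. Conditionally, $X_s$ is a constant plus the sum of a uniformly chosen subset of $N$ numbers larger than $1$. By the Littlewood--Offord inequality of Erd\H os \cite{E}, it lies in $[-1/2,1/2]$ with probability at most $N^{-1/2}$. Hence
\[
 \pr(N\ge pj/4,\ |X_s|\le1/2,\ X_t\in A)\le2(pj)^{-1/2}\,\pr(X_t\in A).
\]
We add the three bounds. For the last assertion take $t=2s$ and $A=\R$.
\end{proof}

\begin{lemma}\label{lem:free}
\textup{(a)} If $\ph(\beta)\ge\beta v$ for all $\beta$, then $\pr(|X_t-y|\le1/2)\ge e^{-o(t)}$ as $t\to\infty$ and $y/t\to v$.

\textup{(b)} If $\theta_0=0$, then $m(t)\ge e^{-o(t)}$ and $\pr(X_{t+u}\in dy)/m(t)\to dy$ vaguely, uniformly for bounded $u$. Moreover, for fixed $\beta>0$, all large $t$ and $0<s<t$,
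\begin{equation}\label{eq:mm}
 m(s)\,m(t-s)\le\frac{C\,m(t)}{\sqrt{s\wedge(t-s)}},\qquad \ex[e^{-\beta X_t};\,X_t>0]\le C\,m(t).
\end{equation}
\end{lemma}

\begin{proof}
Cut a unit interval into three parts and use Lemma~\ref{lem:stone} with $\eps=1/3$. For $|y-y'|\le1$ and $|t-t'|\le1$ we get
\begin{equation}\label{eq:harnack}
 \pr(|X_{t'}-y'|\le1/2)\le4\,\pr(|X_t-y|\le1/2)+\err(t).
\end{equation}

(a) The rate function vanishes at $v$. Cram\'er's theorem on the line needs no moment assumption \cite[Theorem 2.2.3]{DZ}, and it gives $\pr(|X_{\lfloor t\rfloor}-vt|\le\alpha t)\ge e^{-o(t)}$ for every $\alpha>0$. Cover this range by unit intervals and apply \eqref{eq:harnack} at most $2\alpha t+1$ times to each of them. For large $t$ this yields
\[
 e^{-o(t)}\le e^{3\alpha t}\big(\pr(|X_t-y|\le1/2)+Ce^{-\delta t}\big),
\]
where $\delta$ does not depend on $\alpha$. Since $\alpha$ is arbitrarily small, the claim follows.

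(b) By (a) with $v=0$, terms $\err(t)$ are $o(m(t)/t)$. By \eqref{eq:harnack} the measures in question are bounded on bounded sets. Let $\mu$ and $\mu'$ be vague limits of $\pr(X_t\in\cdot)/m(t)$ and $\pr(X_{t+u}\in\cdot)/m(t)$ along a sequence with $t\to\infty$ and $u$ bounded. Lemma~\ref{lem:stone} gives $\mu(B+c)\le\mu'(B)\le\mu(B+c')$ for compact $B$ and all $c,c'$. So $\mu=\mu'$ is a multiple of Lebesgue measure, and the multiple is $1$ by the definition of $m$.

The first bound in \eqref{eq:mm} follows from Lemma~\ref{lem:bridge} with $A=[-1,1]$. For the second, let $f(y)=e^{-\beta y}\ind_{\{y>0\}}$. If $\eps<1$, then $f^\eps(y-1)\le e^{\beta(1+\eps)}f(y)$. Lemma~\ref{lem:stone} with $c=-2$ and $c'=-1$ gives
\[
 \ex[f(X_t);\,X_t>2]=e^{-2\beta}\,\ex f(X_t-2)\le(1+\eps)e^{-\beta(1-\eps)}\,\ex f(X_t)+\err(t).
\]
For small $\eps$ the factor is less than $1$. Therefore $\ex f(X_t)\le C\pr(0<X_t\le2)+\err(t)\le Cm(t)$.
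\end{proof}

We return to the half-line with a first upper bound.

\begin{lemma}\label{lem:apriori}
Let $R>0$. There are $C$ and $S$ such that, for $t\ge S$ and $0<x\le R$,
\[
 q_t^*([0,x])\le C\,h(x)\frac{m(t)}t,\qquad q_t([0,x])\le C\,h^*(x)\frac{m(t)}t .
\]
If $\theta_0=0$ and $\beta>0$, then also $\int e^{-\beta y}q_t^*(dy)=O(m(t)/t)$.
\end{lemma}

\begin{proof}
Suppose first that $\theta_0=0$, and fix $\beta>0$. Let $w(y)$ be either $\ind_{[0,x]}(y)$ or $e^{-\beta y}$. In both cases $w(b+y)\le e^{\beta R}w(b)e^{-\beta y}$ for $b,y\ge0$. Put $B(t)=\int w\,dq_t^*$. Theorem~\ref{thm:formula} with $\eta=1/2$, together with \eqref{eq:mm}, gives for large $t$
\[
 tB(t)\le C\int_{r<t/2}w(b)\,m(t-r)\,U(dr,db).
\]
For large $S$, let $\sigma(T)=\sup_{S\le t\le T}tB(t)/m(t)$. This is finite by \eqref{eq:support}, since $B(t)\le n^*(S<\zeta)$ for $t\geq S$. We split the integral at $r=S$. For $r\le S$ we have $m(t-r)\le C_S\,m(t)$ by Lemma~\ref{lem:free} and \eqref{eq:support}. For $r>S$ we use $B(r)\le\sigma(T)m(r)/r$ and \eqref{eq:mm}. We find
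\[
 \sigma(T)\le C_S\int_{r\le S}w(b)\,U(dr,db)+C\,\sigma(T)\int_S^\infty r^{-3/2}dr,
\]
where $C$ does not depend on $S$ or $x$. Fix $S$ so large that the last term is at most $\sigma(T)/2$. Then
\begin{equation}\label{eq:apriori}
 B(t)\le2C_S\,\frac{m(t)}t\int_{r\le S}w(b)\,U(dr,db),\qquad t\ge S .
\end{equation}

For general $\theta_0$, apply \eqref{eq:apriori} to $\pr^{\theta_0}$ with $w=\ind_{[0,x]}$. Up to factors bounded above and below, the change of measure multiplies both $B(t)$ and $m(t)$ by $e^{\gamma t}$ and leaves the integral unchanged. This gives the bound for $q_t^*$. The bound for $q_t$ is the same statement for $-X$.
\end{proof}

We can now prove the main comparison theorem. Apart from an exponentially small mass, the killed process remembers its starting point only through the factor $h^*(x)$. This holds simultaneously for all target sets, however remote.

\begin{theorem}\label{thm:main}
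Assume \textup{(H)} and let $R,\eps>0$. There are $C,\delta>0$ such that
\begin{equation}\label{eq:main}
 \bq_t(x,A)\le(1+\eps)\,\bq_{t'}(x',A^\eps+z)+Ce^{-\delta t}
\end{equation}
for all $x,x',z\in[0,R]$, all $t,t'\ge1$ with $|t-t'|\le R$, and all Borel sets $A$. If $X$ is non-singular, $A^\eps$ can be replaced by $A$.
\end{theorem}

\begin{proof}
By \eqref{eq:formula} and \eqref{eq:mass} the left-hand side is bounded, so we may assume that $t$ is large. We may also take $\eps\le1/2$. By Theorem~\ref{thm:formula},
\begin{equation}\label{eq:step0}
 (1-\tfrac32\eps)\,t\,\bq_t(x,A)\le\int_{r<(1-\eps)t}I(r,A-b)\,U(dr,db),
\end{equation}
where
\[
 I(r,B)=\int_{s<(1-\eps)t-r}k_{t-r-s}(c,B)\,\Lambda_x(ds,dc).
\]
In this integral $\ell=t-r-s$ exceeds $\eps t$. Hence every term $\err(\ell)$ is a term $\err(t)$, and $s\wedge\ell\ge\eps s$.

We split $I(r,B)$ at a large constant $S$. By Lemma~\ref{lem:apriori}, the marginal of $\Lambda_x$ on $\{s>S\}$ has a density at most $Cm(s)/s$, uniformly in $x\le R$. For $c\in[0,R]$, Lemmas~\ref{lem:stone} and~\ref{lem:bridge} give
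\begin{align*}
 m(s)\,k_\ell(c,B)&\le2\int_{|c'|\le1/2}k_\ell(c',B^\eps)\,\pr(X_s\in dc')+\err(t)\\
 &=2\,\pr\big(|X_s|\le1/2,\ X_{t-r}\in B^\eps\cap(0,\infty)\big)+\err(t)\\
 &\le C(\eps s)^{-1/2}\,k_{t-r}(0,B^\eps)+\err(t).
\end{align*}
So the part of $I(r,B)$ over $\{s>S\}$ is at most $C(\eps S)^{-1/2}k_{t-r}(0,B^\eps)+\err(t)$. Also $\Lambda_{x'}(s>S)\le CS^{-1/2}$ for all $x'\le R$. We fix $S$ so large that $C(\eps S)^{-1/2}\le\eps$ and $\Lambda_{x'}(s>S)\le\eps$.

On $\{s\le S\}$ we apply Lemma~\ref{lem:stone} directly. Altogether,
\begin{equation}\label{eq:step1}
 I(r,B)\le(1+2\eps)\,k_{t-r}(0,B^\eps)+\err(t).
\end{equation}
Since $z\ge0$, we have $k_{t-r}(0,B^\eps)\le k_{t-r}(z,B^\eps+z)$. We apply Lemma~\ref{lem:stone} once more and average over the restriction of $\Lambda_{x'}$ to $\{s\le S\}$. When $\eps t>R+S$, this gives
\begin{equation}\label{eq:step2}
 k_{t-r}(0,B^\eps)\le\frac{1+\eps}{1-\eps}\int_{s\le S}k_{t'-r-s}(c,B^{2\eps}+z)\,\Lambda_{x'}(ds,dc)+\err(t).
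\end{equation}
Insert \eqref{eq:step1} and \eqref{eq:step2} into \eqref{eq:step0}. By \eqref{eq:mass} the errors remain exponentially small. By \eqref{eq:formula} we obtain
\[
 (1-\tfrac32\eps)\,t\,\bq_t(x,A)\le\frac{(1+2\eps)(1+\eps)}{1-\eps}\;t'\,\bq_{t'}(x',A^{2\eps}+z)+\err(t).
\]
As $t'/t\to1$ and $\eps$ is arbitrary, this is \eqref{eq:main}. In the non-singular case no neighborhoods appear at any step.
\end{proof}

The next theorem identifies the entrance law itself. Put
\[
 \varrho(t)=\frac1t\,\ex\big[e^{\theta_0X_t};\,|X_t|\le1/2\big].
\]
By Lemma~\ref{lem:free} applied to $\pr^{\theta_0}$, we have $\varrho(t)=e^{-\gamma t+o(t)}$ and $\varrho(t+u)/\varrho(t)\to e^{-\gamma u}$.

\begin{theorem}\label{thm:local}
Assume \textup{(H)}. As $t\to\infty$,
\[
 \frac{q_t^*(dy)}{\varrho(t)}\longrightarrow h_{\theta_0}(y)\,dy,\qquad
 \frac{q_t^*(x,dy)}{h^*_{\theta_0}(x)\,\varrho(t)}\longrightarrow h_{\theta_0}(y)\,dy
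\]
vaguely on $[0,\infty)$, uniformly for bounded $x>0$. If $\theta_0>0$, then $h_{\theta_0}$ is integrable and the total masses converge as well.
\end{theorem}

\begin{proof}
Suppose first that $\theta_0=0$, so that $\varrho(t)=m(t)/t$. Let $f\ge0$ be continuous with support in $[-R,R]$. By Theorem~\ref{thm:formula}, the integral
\[
 \int_{r<(1-\eta)t,\ b\le R}\ex[f(b+X_{t-r});\,X_{t-r}>0]\,U(dr,db)
\]
lies between $(1-\frac32\eta)\,t\int f\,dq_t^*$ and $t\int f\,dq_t^*$. By Lemma~\ref{lem:free} and bounded convergence, its part over $\{r\le S\}$, divided by $m(t)$, tends to $\int_{r\le S}U(dr,db)\int_b^\infty f(y)\,dy$. For large $S$, Lemma~\ref{lem:apriori} and \eqref{eq:mm} bound the remaining part by
\begin{equation}\label{eq:tail}
 C\int_S^{(1-\eta)t}\frac{m(r)\,m(t-r)}r\,dr\le C(\eta S)^{-1/2}\,m(t).
\end{equation}
We let $t\to\infty$, then $S\to\infty$, then $\eta\to0$. This gives $\varrho(t)^{-1}\int f\,dq_t^*\to\int_0^\infty f(y)h(y)\,dy$. Since $\err(t)=o(\varrho(t))$, Theorem~\ref{thm:main}, used in both directions, transfers this limit to $\bq_t(x,\cdot)$ uniformly for bounded $x$. Together with Lemma~\ref{lem:apriori}, it also gives
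\begin{equation}\label{eq:tight}
 \sup_{x\le R}\int e^{-\beta y}\,\bq_t(x,dy)=O(\varrho(t)),\qquad\beta>0 .
\end{equation}

In general we apply this to $\pr^{\theta_0}$ and use \eqref{eq:tilt}. If $\theta_0>0$, then \eqref{eq:tight} for $\pr^{\theta_0}$ with $\beta=\theta_0/2$ shows that $e^{\theta_0y/2}$ has bounded integrals with respect to the measures in the statement. This proves the last assertion.
\end{proof}

We turn to first passage times. Here Theorem~\ref{thm:local} is not sufficient, because the process may be far from the origin at time $t$ or just before it is killed. We need the uniformity in $A$ provided by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:passage}
Assume \textup{(H)} and let $\Delta>0$. As $t\to\infty$, uniformly for bounded $x>0$ and bounded $u\in\R$,
\begin{align}
 \frac{\pr_x(\tau>t+u)}{h^*_{\theta_+}(x)}&\sim n^*(t+u<\zeta)\sim e^{u\ph(\theta_+)}\,n^*(t<\zeta),\label{eq:tailratio}\\
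 \frac{\pr_x(t+u<\tau\le t+u+\Delta)}{h^*_{\theta_0}(x)}&\sim e^{-\gamma u}\,n^*(t<\zeta\le t+\Delta).\label{eq:localratio}
\end{align}
If $\theta_0>0$, then moreover
\begin{equation}\label{eq:exact}
 n^*(t<\zeta)\sim\left(\theta_0\int_0^\infty h_{\theta_0}(y)\,dy\right)\frac{\pr(X_t>0)}t .
\end{equation}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:main} to $\pr^{\theta_+}$ and $f(y)=e^{-\theta_+y}\ind_{\{y\ge0\}}$. Note that $f^\eps\le e^{\theta_+\eps}f$ on $[0,\infty)$. By \eqref{eq:tilt} we obtain \eqref{eq:tailratio}, provided that $e^{-t\ph(\theta_+)}n^*(t<\zeta)\ge e^{-o(t)}$. If $\theta_0\ge0$, this bound follows from Theorem~\ref{thm:local}. If $\theta_0<0$, it holds because $X$ drifts to $+\infty$, so that $n^*(\zeta=\infty)>0$.

If $\theta_0>0$, Lemma~\ref{lem:free}(b) for $\pr^{\theta_0}$, with $\beta=\theta_0/2$, gives $\pr(X_t>0)\sim t\varrho(t)/\theta_0$. So \eqref{eq:exact} follows from Theorem~\ref{thm:local}.

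For \eqref{eq:localratio}, write $\theta=\theta_0$ and $g(y)=\pr_y(\tau\le\Delta)$ for $y\in\R$. The function $g$ is non-increasing, and it is positive on some interval $(0,y_0)$. If $\theta<0$, then $g(y)\le e^{\theta y}$, because $e^{\theta X_t}$ is a supermartingale. So in all cases $e^{-\theta y}g(y-z)$ is bounded for $y\ge0$ and $z\le2$. Put
\[
 G_t^x(z)=\int e^{-\theta y}g(y-z)\,\bq^{\,\theta}_t(x,dy).
\]
By \eqref{eq:tilt} and the Markov property, $G_t^x(0)$ equals $e^{\gamma t}\pr_x(t<\tau\le t+\Delta)/h^*_\theta(x)$ for $x>0$, and $e^{\gamma t}n^*(t<\zeta\le t+\Delta)$ for $x=0$. By Theorem~\ref{thm:local} it is at least $e^{-o(t)}$, uniformly for bounded $x$.

Let $\eps=1/(3N)$ with $N$ a large integer. In the rest of the proof, the constants $C$ do not depend on $\eps$. We apply Theorem~\ref{thm:main} for $\pr^\theta$ to the functions $e^{-\theta y}g(y)$ and $e^{-\theta y}(g(y-\eps)-g(y))$ on $[0,\infty)$. For bounded $x$, $x'$ and $|t-t'|$ we get
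\begin{align}
 G_t^x(0)&\le(1+C\eps)\,G_{t'}^{x'}(\eps)+\err(t),\label{eq:G1}\\
 G_t^x(\eps)-G_t^x(0)&\le C\big(G_t^x(z+2\eps)-G_t^x(z-\eps)\big)+\err(t),\qquad0\le z\le1.\notag
\end{align}
Averaging the second inequality over $z=3j\eps$, $0\le j<N$, gives
\begin{equation}\label{eq:G2}
 G_t^x(\eps)-G_t^x(0)\le C\eps\,G_t^x(1)+\err(t).
\end{equation}
Choose an integer $J$ with $\pr(\underline X_{J\Delta}<-1)>0$. By the strong Markov property, $g(y-1)\le C\,\pr_y(\tau\le(J+1)\Delta)$. Hence, by \eqref{eq:G1},
\[
 G_t^x(1)\le C\sum_{j=0}^JG^x_{t+j\Delta}(0)\le C\,G_t^x(\eps)+\err(t).
\]
With \eqref{eq:G2} this shows that $G_t^x(\eps)\le(1+C\eps)G_t^x(0)+\err(t)$ for small $\eps$. Now \eqref{eq:G1} becomes $G_t^x(0)\le(1+C\eps)G_{t'}^{x'}(0)+\err(t)$. The roles of $(t,x)$ and $(t',x')$ are symmetric, and \eqref{eq:localratio} follows.
\end{proof}

\begin{corollary}\label{cor:conditioning}
Assume \textup{(H)} and let $x>0$.
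\begin{enumerate}
\item[(a)] The law $\pr_x(X_t\in dy\mid\tau>t)$ converges weakly to a probability measure if and only if $\ex e^{\theta X_1}<1$ for some $\theta>0$. The limit is then proportional to $h_{\theta_0}(y)\,dy$. Otherwise this law tends vaguely to zero.
\item[(b)] For $s,R>0$ and $\Gamma\in\mathcal F_s$ with $\Gamma\subset\{X_s\le R\}$,
\[
 \lim_{t\to\infty}\pr_x(\Gamma\mid\tau>t)=\frac{e^{-s\ph(\theta_+)}}{h^*_{\theta_+}(x)}\,\ex_x\big[h^*_{\theta_+}(X_s);\,\Gamma,\ s<\tau\big].
\]
Unless $X$ drifts to $-\infty$ under $\pr^{\theta_+}$, the convergence holds in total variation on $\mathcal F_s$.
\item[(c)] As $t\to\infty$, we have $\pr(\overline X_t\le x)\sim h_{\theta_-}(x)\,n(t<\zeta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The condition in (a) means that $\theta_0>0$, and then Theorem~\ref{thm:local} applies. If $\theta_0\le0$, the function $h_{\theta_0}$ is non-decreasing. For $R'>R$, the same theorem gives
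\[
 \limsup_{t\to\infty}\pr_x(X_t\le R\mid\tau>t)\le\int_0^Rh_{\theta_0}(y)\,dy\Big/\int_0^{R'}h_{\theta_0}(y)\,dy,
\]
and this tends to $0$ as $R'\to\infty$.

In (b), the conditioned law has density $\ind_{\{s<\tau\}}\pr_{X_s}(\tau>t-s)/\pr_x(\tau>t)$ on $\mathcal F_s$. By \eqref{eq:tailratio} it converges, boundedly on $\{X_s\le R\}$. The last assertion follows from \eqref{eq:eigen} and Scheff\'e's lemma. Part (c) is \eqref{eq:tailratio} for $-X$.
\end{proof}

\section{L\'evy processes with bounded densities}

In this section we assume (H) and
\begin{itemize}
\item[(B)] $X_t$ has a bounded density for some $t>0$.
\end{itemize}
Under (B), assumption (H) only says that $X$ is not monotone. Condition (B) is equivalent to the integrability of $e^{-t\operatorname{Re}\Psi}$ for some $t$. It is inherited by $\pr^\theta$, whose exponent has real part at least $e^{-|\theta|}\operatorname{Re}\Psi-C$.

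Fix $t_0$ such that $X_t$ has a continuous density $p_t\le\|p_{t_0}\|_\infty<\infty$ for $t\ge t_0$. By Theorem~\ref{thm:formula}, the measures $\bq_t(x,\cdot)$ have densities for $t\ge2t_0$. For $\eta\le1/2$ and $t\ge t_0/\eta$, these satisfy
\begin{equation}\label{eq:sandwich}
 (1-\tfrac32\eta)\,t\,\bq_t(x,y)\le\iint_{\substack{s+r<(1-\eta)t\\ b<y}}p_{t-s-r}(y-b-c)\,\Lambda_x(ds,dc)\,U(dr,db)\le t\,\bq_t(x,y).
\end{equation}
Statements on densities are understood almost everywhere, and uniformity refers to essential suprema. Continuous versions of $q_t^*(y)$ and $q_t^*(x,y)$ exist, for instance, under the assumptions of \cite{CM16}.

\begin{theorem}\label{thm:density}
Assume \textup{(H)} and \textup{(B)}. Let $R>0$, and let $v>0$ satisfy $\pr(X_1>v)>0$. As $t\to\infty$,
\begin{enumerate}
\item[(a)] $q_t^*(y)\sim h_{\theta_0}(y)\,p_t(0)/t$, uniformly in $y\in(0,R]$;
\item[(b)] $q_t^*(x,y)\sim h^*_{\theta(y/t)}(x)\,q_t^*(y)$, uniformly in $x\in(0,R]$ and $y\in(0,vt]$.
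\end{enumerate}
Moreover, $q_t^*(x,y)\sim h^*_{\theta_0}(x)\,h_{\theta_0}(y)\,p_t(0)/t$, uniformly in $x,y\in(0,R]$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:stone} to the bounded functions $p_{t_0}(y-\cdot)$. For bounded $c$ and $|t-t'|$, and for all $y$, it gives
\begin{equation}\label{eq:pratio}
 p_t(y+c)\le(1+\eps)\,p_{t'}(y)+\err(t).
\end{equation}

(a) By \eqref{eq:tilt} we may assume that $\theta_0=0$. Then \eqref{eq:pratio} and $m(t)\ge e^{-o(t)}$ show that $p_{t+u}(c)\sim m(t)$, uniformly for bounded $u$ and $c$. Consider the integral in \eqref{eq:sandwich} for $x=0$, at a continuity point $y\le R$ of $h$. Its part over $\{r\le S\}$ is equivalent to $m(t)\,U([0,S]\times[0,y])$, uniformly in $y$. For large $S$, Lemmas~\ref{lem:bridge} and~\ref{lem:apriori} give
\[
 (1-CS^{-1/2})\,h(y)\le U([0,S]\times[0,y])\le h(y).
\]
By Lemma~\ref{lem:apriori} and \eqref{eq:tail}, the part over $\{r>S\}$ is at most $C(\eta S)^{-1/2}h(y)m(t)$. We let $t\to\infty$, then $S\to\infty$, then $\eta\to0$.

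(b) Fix $v'\in[0,v]$. We first show that
\begin{equation}\label{eq:direction}
 q_t^*(x,y)\sim h^*_{\theta(v')}(x)\,q_t^*(y)
\end{equation}
uniformly for $x\in(0,R]$ and for $y>0$ in any range of the form $|y-v't|\le o(t)$. By \eqref{eq:tilt} we may assume that $\theta(v')=0$, that is, $\ph(\beta)\ge\beta v'$ for all $\beta$.

Let $V(y)=U([0,t_0]\times[0,y))$. This function is bounded and positive. By \eqref{eq:sandwich} with $\eta=1/2$ and by \eqref{eq:mass}, we have $q^*_{2t_0}(z,y)\le CV(y)$ for all $z>0$. The process is non-singular, so by Theorem~\ref{thm:main} the positive part of the measure $\bq_{t-2t_0}(x,\cdot)-(1+\eps)\bq_{t-2t_0}(x',\cdot)$ has mass $\err(t)$. The Markov property then gives
\begin{equation}\label{eq:pointwise}
 \bq_t(x,y)\le(1+\eps)\,\bq_t(x',y)+V(y)\,\err(t),\qquad x,x'\in[0,R],\ y>0 .
\end{equation}
On the other hand, \eqref{eq:sandwich}, \eqref{eq:pratio} and Lemma~\ref{lem:free}(a) give, for $y$ in the range considered,
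\[
 t\,q_t^*(y)\ge V(y\wedge1)\inf_{0\le r\le t_0,\ 0\le b\le1}p_{t-r}(y-b)\ge V(y)\,e^{-o(t)}.
\]
So the last term of \eqref{eq:pointwise} is $o(q_t^*(y))$. Using \eqref{eq:pointwise} for the pairs $(x,0)$ and $(0,x)$, we obtain \eqref{eq:direction}. The case $v'=0$, together with (a), is the last assertion of the theorem.

By compactness of $[0,v]$, it remains to check that $h^*_{\theta(w)}(x)/h^*_{\theta(v')}(x)\to1$ as $w\to v'$, uniformly in $x\in(0,R]$. If $\Lambda_x^{\theta_0}$ denotes the measure $\Lambda_x$ of $\pr^{\theta_0}$, then
\[
 \frac{h^*_\theta(x)}{h^*_{\theta_0}(x)}=\int e^{(\theta-\theta_0)c-s(\ph(\theta)+\gamma)}\,\Lambda_x^{\theta_0}(ds,dc).
\]
Here $\ph(\theta)+\gamma\ge0$, and the family $(\Lambda_x^{\theta_0})_{x\le R}$ is tight by Lemmas~\ref{lem:bridge} and~\ref{lem:apriori}. So these ratios are equicontinuous and bounded away from zero on $[\theta_0,\theta(v)]$. The continuity of $w\mapsto\theta(w)$ ends the proof.
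\end{proof}

Our last result concerns the supremum. Suppose also that $X_t$ has a density for every $t>0$. By \eqref{eq:formula}, so does $q_t^*$. By \cite[Corollary 3]{C13}, the law of $\overline X_t$ has an atom $\mathtt d^*n(t<\zeta)$ at $0$, and on $(0,\infty)$ it has the density
\begin{equation}\label{eq:ft}
 f_t(x)=\int_0^tn(t-r<\zeta)\,q_r^*(x)\,dr+\mathtt d\,q_t^*(x).
\end{equation}
By \eqref{eq:U}, we have $h_\theta(0)=\mathtt d^*$, and $h_\theta$ is absolutely continuous with derivative
\begin{equation}\label{eq:hprime}
 h_\theta'(x)=\int_0^\infty e^{-r\ph(\theta)}q_r^*(x)\,dr-\theta h_\theta(x).
\end{equation}
The following was proved in \cite[Theorem 2]{CM16} under Spitzer's condition with index in $(0,1)$, in which case $\theta_-=0$.

\begin{theorem}\label{thm:sup}
Assume \textup{(H)} and \textup{(B)}, and suppose that $X_t$ has a density for every $t>0$. Then, as $t\to\infty$,
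\[
 f_t(x)\sim h'_{\theta_-}(x)\,n(t<\zeta),
\]
uniformly in $x\in(0,R]$ for every $R>0$.
\end{theorem}

\begin{proof}
Write $\theta=\theta_-$ and $N(t)=n(t<\zeta)$. Given $\eps>0$, Theorem~\ref{thm:density}(a) provides $S$ such that, for each $r\ge S$, the ratio $q_r^*(x)/h_{\theta_0}(x)$ varies by a factor at most $1+\eps$ over $x\in(0,R]$. By \eqref{eq:tailratio} for $-X$, we have $N(t-r)\sim e^{-r\ph(\theta)}N(t)$ uniformly in $r\le S$. Hence, uniformly in $x$,
\begin{equation}\label{eq:early}
 \int_0^SN(t-r)\,q_r^*(x)\,dr\sim N(t)\int_0^Se^{-r\ph(\theta)}q_r^*(x)\,dr .
\end{equation}
Let $F_t(x)$ and $F(x)$ be what remains of \eqref{eq:ft} and \eqref{eq:hprime} when the integrals over $[0,S]$ are removed. Either $\theta=0$ or $\theta=\theta_0<0$. In both cases, each of $F_t/h_{\theta_0}$ and $F/h_{\theta_0}$ varies by a factor at most $1+\eps$ over $(0,R]$. By Corollary~\ref{cor:conditioning}(c) and \eqref{eq:early},
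\[
 \frac1{N(t)}\int_0^RF_t(x)\,dx\longrightarrow\int_0^RF(x)\,dx>0 .
\]
So for large $t$ the ratio $F_t(x)/(N(t)F(x))$ lies between $(1+\eps)^{-3}$ and $(1+\eps)^3$ on $(0,R]$. Together with \eqref{eq:early}, this proves the theorem.
\end{proof}

\begin{remark}
Theorem~\ref{thm:density} reduces the asymptotics of the entrance law to those of $p_t(0)$. For the subordinate Brownian motions of \cite{CM19}, let $\Psi(\xi)=\psi(\xi^2)$ with $\psi$ regularly varying at $0$ of index $\alpha_0\in(0,1]$. Karamata's theorem gives $p_t(0)\sim\pi^{-1}\Gamma(1+\frac1{2\alpha_0})\sqrt{\psi^{-1}(1/t)}$. This is the rate found in Theorem 4(a) of that paper for the density itself.

As a second example, take the asymmetric Cauchy process, with L\'evy density $c_\pm x^{-2}$ for $\pm x>0$, where $c_+$ and $c_-$ are positive and distinct. It is neither symmetric nor attracted to a stable law without centering. Here $\theta_0=0$, and $X_t$ has the law of $tX_1+(c_+-c_-)\,t\log t$. Since $p_1(x)\sim c_\pm x^{-2}$ as $x\to\pm\infty$, we obtain
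\[
 q_t^*(y)\sim\frac{\min(c_+,c_-)}{(c_+-c_-)^2}\,\frac{h(y)}{t^2\log^2t},\qquad t\to\infty .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} L.~Alili, L.~Chaumont, \emph{A new fluctuation identity for L\'evy processes and some applications}, Bernoulli 7 (2001), 557--569.

\bibitem{AD99} L.~Alili, R.~A.~Doney, \emph{Wiener--Hopf factorization revisited and some applications}, Stochastics Stochastics Rep. 66 (1999), 87--102.

\bibitem{AD01} L.~Alili, R.~A.~Doney, \emph{Martin boundaries associated with a killed random walk}, Ann. Inst. H. Poincar\'e Probab. Statist. 37 (2001), 313--338.

\bibitem{B} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BD94} J.~Bertoin, R.~A.~Doney, \emph{On conditioning a random walk to stay nonnegative}, Ann. Probab. 22 (1994), 2152--2167.

\bibitem{BD96} J.~Bertoin, R.~A.~Doney, \emph{Some asymptotic results for transient random walks}, Adv. Appl. Probab. 28 (1996), 207--226.

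\bibitem{C13} L.~Chaumont, \emph{On the law of the supremum of L\'evy processes}, Ann. Probab. 41 (2013), 1191--1217.

\bibitem{CD} L.~Chaumont, R.~A.~Doney, \emph{On L\'evy processes conditioned to stay positive}, Electron. J. Probab. 10 (2005), 948--961.

\bibitem{CM16} L.~Chaumont, J.~Ma{\l}ecki, \emph{On the asymptotic behavior of the density of the supremum of L\'evy processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016), 1178--1195; arXiv:1310.1587.

\bibitem{CM19} L.~Chaumont, J.~Ma{\l}ecki, \emph{The entrance law of the excursion measure of the reflected process for some classes of L\'evy processes}, arXiv preprint, January 2019.

\bibitem{CE} K.~L.~Chung, P.~Erd\H os, \emph{Probability limit theorems assuming only the first moment I}, Mem. Amer. Math. Soc. 6 (1951).

\bibitem{CWX} Z.-H.~Cui, H.~Wu, W.~Xu, \emph{Local asymptotics for entrance laws of reflected L\'evy excursions}, arXiv:2610.03449.

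\bibitem{DZ} A.~Dembo, O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DS} D.~Denisov, V.~Shneer, \emph{Asymptotics for the first passage times of L\'evy processes and random walks}, J. Appl. Probab. 50 (2013), 64--84.

\bibitem{D98} R.~A.~Doney, \emph{The Martin boundary and ratio limit theorems for killed random walks}, J. London Math. Soc. 58 (1998), 761--768.

\bibitem{D12} R.~A.~Doney, \emph{Local behaviour of first passage probabilities}, Probab. Theory Related Fields 152 (2012), 559--588.

\bibitem{DR} R.~A.~Doney, V.~Rivero, \emph{Asymptotic behaviour of first passage time distributions for L\'evy processes}, Probab. Theory Related Fields 157 (2013), 1--45.

\bibitem{E} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{F} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

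\bibitem{H} K.~Hirano, \emph{L\'evy processes with negative drift conditioned to stay positive}, Tokyo J. Math. 24 (2001), 291--308.

\bibitem{I} D.~L.~Iglehart, \emph{Random walks with negative drift conditioned to stay positive}, J. Appl. Probab. 11 (1974), 742--751.

\bibitem{K} H.~Kesten, \emph{Ratio theorems for random walks II}, J. Analyse Math. 11 (1963), 323--379.

\bibitem{KK} A.~Kuznetsov, M.~Kwa\'snicki, \emph{Spectral analysis of stable processes on the positive half-line}, Electron. J. Probab. 23 (2018).

\bibitem{Kw} M.~Kwa\'snicki, \emph{Suprema of L\'evy processes with completely monotone jumps: spectral-theoretic approach}, arXiv:2212.11390.

\bibitem{KMR} M.~Kwa\'snicki, J.~Ma{\l}ecki, M.~Ryznar, \emph{First passage times for subordinate Brownian motions}, Stochastic Process. Appl. 123 (2013), 1820--1850.

\bibitem{KP} A.~E.~Kyprianou, Z.~Palmowski, \emph{Quasi-stationary distributions for L\'evy processes}, Bernoulli 12 (2006), 571--581.

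\bibitem{PU} J.~Pitman, G.~Uribe Bravo, \emph{The convex minorant of a L\'evy process}, Ann. Probab. 40 (2012), 1636--1674.

\bibitem{Sa} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{St} C.~Stone, \emph{Ratio limit theorems for random walks on groups}, Trans. Amer. Math. Soc. 125 (1966), 86--100.

\bibitem{VW} V.~A.~Vatutin, V.~Wachtel, \emph{Local probabilities for random walks conditioned to stay positive}, Probab. Theory Related Fields 143 (2009), 177--217.

\end{thebibliography}

\end{document}
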